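# Winnowing Once and for All: Finite Lemma Bases Make Fold/Unfold Reasoning Complete for Separation Logic of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most verifiers for separation logic reason about user-defined predicates by folding and unfolding their definitions, and ask for an inductive lemma when this fails. Elad, Murali and Shoham traced such failures to rogue models: nonstandard heaps that respect the definitions but refute a valid entailment. A lemma excludes some rogue models, but the next entailment may need another lemma. We ask whether this process has to go on forever.

We prove that it does not. For every system of inductive definitions in the standard bounded-treewidth fragment, and in a larger class, one can compute a finite set of lemmas, provable by induction, from which *every* valid symbolic-heap entailment with a quantifier-free consequent follows by fold/unfold reasoning. The same holds for consequents with any fixed number of existential quantifiers. As a consequence, for each fixed system, invalid entailments have counter-models of linear size. Entailment is then in $\Pi_2^p$, and is coNP-complete when predicates determine their heaplets.

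We also show that without lemmas the behavior of fold/unfold cannot be predicted. For one fixed system in the same fragment, it is undecidable which valid entailments it proves.

## 1 Introduction

An automated verifier is most useful when its users can predict what it will prove. Decision procedures give this guarantee for built-in theories such as linear arithmetic. Heap data structures are harder, because users define them. In Separation Logic (SL) they do so with a system of inductive definitions (SID), and most verifiers handle the defined predicates by *unfolding* them into their definitions and *folding* them back. This combines well with other reasoning, but it misses many valid entailments. The user must then state a lemma, prove it by induction, and try again.

### Rogue Models and Lemmas

Elad, Murali and Shoham [10] explain these failures. Their Weak Separation Logic (WSL) admits infinite heaps and arbitrary fixpoints of the definitions. They show that, without quantifiers and background theories, fold/unfold proves exactly the entailments valid in WSL. An SL-valid entailment that it cannot prove is therefore refuted by a *rogue model*, which WSL admits and SL does not. They single out overcoming proof failures as the more important goal, and leave open both the generation of the missing lemmas and the analysis of reasoning beyond fold/unfold.

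***The Research Question.*** There are infinitely many entailments over one SID, with any number of variables pointing into the same structures. Can finitely many lemmas, proved once when the predicates are defined, exclude the rogue counter-models of all the valid ones? We call such a set of lemmas a *finite basis*.

Results of this kind are known for particular predicates. Berdine, Calcagno and O'Hearn [2] gave complete induction-free proof rules for list segments, and complete first-order encodings were later designed by hand for lists and trees [19, 20]. For user-defined predicates, the standard decidable class is the bounded-treewidth fragment of Iosif, Rogalewicz and Šimáček [13]. Its systems are called *PCE*, for progressing, connected and established. They describe doubly-linked lists, nested lists, trees with parent pointers, and trees with linked leaves.

The decision procedures [5, 16] and complete calculi [7, 22] for such predicates carry out a new fixpoint computation or a new cyclic induction for each entailment. Lemma generators [12, 21] suit fold/unfold provers, but have no completeness guarantee.

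### Main Contributions

***1. A Finite Basis for Every PCE System (Sections 4 and 5).*** From a PCE system and a number $k$ we compute finitely many auxiliary predicates and lemmas. Three simultaneous inductions prove all the lemmas. Afterwards, fold/unfold proves every SL-valid symbolic-heap entailment with at most $k$ existential variables in each disjunct of its consequent. There is no bound on the number of atoms, disjuncts or free variables. The theorem extends beyond PCE: antecedents need only establishment, and consequents may recurse against the direction of pointers.

***2. Small Counter-Models (Section 5.3).*** Entailment for PCE systems is 2EXPTIME-complete when the system is part of the input [4, 16]. We show that once the system and $k$ are fixed, invalid entailments have counter-models of linear size. Entailment is then in $\Pi_2^p$. It is coNP-complete if the system is determined, as the systems of [10] are.

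***3. Undecidability without Lemmas (Section 6).*** We give one determined PCE system and a family of quantifier-free entailments, all valid in SL, for which validity in WSL is undecidable. Thus no effective format for rogue models can explain every proof failure, even where SL is decidable. A finite basis nevertheless removes all these failures.

Our results concern symbolic heaps without background theories. The lemmas are first-order statements about locations and heaplets, and are not all symbolic-heap entailments themselves. Some restriction on the input is unavoidable. A computable basis makes entailment decidable, since proofs and finite counter-models can both be enumerated, whereas entailment is undecidable for general SIDs [1] and for PCE systems with theories [8].

Appendix A contains the proofs.

## 2 Overview

### 2.1 Excluding One Rogue Model

The running example of [10] uses the rules
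$$\mathsf{lseg}(x,y)\Leftarrow x=y,\qquad \mathsf{lseg}(x,y)\Leftarrow\exists u.\ x\neq y * x\mapsto u * \mathsf{lseg}(u,y)$$
and the valid entailment
$$\mathsf{lseg}(a,c)*c\mapsto b*b\mapsto\mathit{nil}\ \vdash\ \mathsf{lseg}(a,b)*b\mapsto\mathit{nil}.$$
In its rogue model, $a$ starts an infinite list, $\mathsf{lseg}(a,c)$ is true, and $\mathsf{lseg}(a,b)$ is false.

Let $\mathsf{seg}(\alpha;\beta)$ describe a partial unfolding of the atom $\alpha$ that stops at the atom $\beta$. Two lemmas are provable by induction:

1. $\mathsf{seg}(\alpha;\beta)*\beta\vdash\alpha$.
2. If $\mathsf{lseg}(a,c)$ holds on a heaplet $\eta$ and $f\notin\eta$, then $\mathsf{seg}(\mathsf{lseg}(a,f);\mathsf{lseg}(c,f))$ holds on $\eta$.

To prove the entailment, use the second lemma with $f=b$, fold $c\mapsto b$ into $\mathsf{lseg}(c,b)$, and use the first lemma.

### 2.2 Excluding All of Them

The second lemma describes one way in which part of the antecedent can contribute to a derivation of the consequent. A part with boundedly many boundary locations can contribute in only finitely many ways. We can therefore choose finitely many concrete *samples* of each predicate, and prove that every heaplet satisfying the predicate can make all the contributions of one of the samples.

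The obstacle is that the variables of an entailment may point into the middle of a structure, so its boundary has no fixed bound. We use *splitting* lemmas to cut the structure at all these locations. This leaves linearly many explicit cells, joined by segments with bounded boundaries.

Now take any model of the lemmas that satisfies the antecedent. Cut it in this way and replace each segment by a sample. The result is a finite heap satisfying the antecedent. If the entailment is valid in SL, that heap has a derivation of the consequent. The original segments can make the same contributions as their samples, and *composition* lemmas join these contributions into a proof of the consequent in the original model.

## 3 Preliminaries

*Symbolic heaps.* Terms are variables and $\mathit{nil}$. We allow finitely many record shapes, distinguished by tags $a$. A *symbolic heap* is an existentially quantified separating conjunction of atoms. Atoms are pure ($t=t'$, $t\neq t'$, $\mathit{emp}$), points-to atoms $t\mapsto a(\vec t)$, or predicate atoms $P(\vec t)$.

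A SID $\Phi$ is a finite set of rules $P(\vec x)\Leftarrow\exists\vec y.\,\rho$, where $\rho$ is a quantifier-free symbolic heap over $\vec x,\vec y$. The predicate atoms of $\rho$ are its *calls*. Let $m$ be the largest number of calls in a rule and $r$ the largest arity of a predicate.

In an *entailment* $\varphi\vdash\psi$, the antecedent is a symbolic heap and the consequent is a disjunction of symbolic heaps. We assume a predicate with the single rule $\mathsf{cell}_a(x,\vec y)\Leftarrow x\mapsto a(\vec y)$ for each tag, and read points-to atoms in entailments as predicate atoms.

*Structures.* A *weak structure* for $\Phi$ consists of:

- a set $L$ of locations containing $\mathit{null}$, the value of $\mathit{nil}$;
- a heap assigning a record to each non-null location;
- a family of sets of non-null locations, called *heaplets*, which contains the finite sets and is closed under binary union;
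- for each *ground atom* $P(\vec d)$, with $\vec d$ in $L$, the heaplets on which it holds.

Satisfaction is as in [10]. True pure atoms hold on the empty heaplet, true points-to atoms hold on the singleton of their address, and $*$ splits a heaplet into two disjoint heaplets. We require that $P(\vec d)$ holds on $\eta$ exactly when the body of one of its rules does. The two directions of this requirement are *unfolding* and *folding*.

A structure is *standard* if $L$ is finite and the predicates form the least fixpoint. An entailment is *SL-valid* if it holds in all standard structures. A structure is *determined* if each ground atom holds on at most one heaplet, and a SID is determined if its standard structures are. The WSL structures of [10] are the determined weak structures in which every set of non-null locations is a heaplet. We do not assume determinedness, since our auxiliary predicates may lack it.

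*Proofs.* Up to isomorphism, weak structures are the models of a finite first-order theory with sorts for locations and heaplets. Besides folding and unfolding, it has only elementary axioms for records, extensionality, the empty set, singletons and unions. A *lemma* is a sentence of this language. A statement *follows from lemmas $\Lambda$ by fold/unfold* if it has a first-order proof from this theory and $\Lambda$. By Gödel's completeness theorem, this means that it holds in all weak structures satisfying $\Lambda$.

An *induction* chooses a set $S$ of predicates and a formula $\theta_P(\vec x,\eta)$ for each $P\in S$. For each rule of each $P\in S$, one must show that the body implies $\theta_P$, assuming $\theta_Q$ of every call to a predicate $Q\in S$. These implications must follow by fold/unfold from earlier lemmas. The conclusion is that each $P\in S$ implies $\theta_P$. Lemmas obtained this way hold in all standard structures.

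*Derivations.* A *node* is a rule together with locations as values for its variables, such that its pure atoms hold and the addresses of its points-to atoms are distinct and non-null. The locations may come from any set containing $\mathit{null}$. A node has a ground head, ground calls, and *cells*, whose addresses it *allocates*.

A *fragment* is a finite ordered tree of nodes in which no location is allocated twice. Each call is either the head of a child or is left open as a *hole*. The *root* is the head of the top node, and holes are listed from left to right. We also allow *trivial* fragments, which have no nodes and whose root is their only hole.

The arguments of the root and holes of a fragment $F$ are *visible* in $F$. Its *values* are the visible locations and the values of its nodes. Its heap $h_F$ consists of its cells. A nonempty connected set of its nodes is a *sub-fragment*. A *derivation* is a fragment without holes. In a standard structure, $\alpha$ holds on $\eta$ exactly when some derivation over $L$ has root $\alpha$ and has the cells of $\eta$ as its heap.

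## 4 A Finite Basis of Lemmas

### 4.1 Established Systems and Linked Predicates

**Definition 4.1.** A SID is *established* if every value of every derivation is null, allocated in the derivation, or an argument of its root. A set $\Psi$ of its predicates, closed under calls and containing the predicates $\mathsf{cell}_a$, is *linked* if the following hold for its rules and derivations.

1. Each rule has exactly one points-to atom, or has only pure atoms.
2. If a node and its child both allocate, then one of the two cells has the address of the other in a field.
3. Each derivation with a nonempty heap allocates an argument of its root.

A *$k$-entailment* is one whose consequent uses only predicates in $\Psi$ and has at most $k$ quantified variables in each disjunct.

In a PCE system [13], each rule allocates exactly its first parameter, each call starts at a field of that cell, and each quantified variable is allocated in every complete unfolding. Such a system is established, and the set of all its predicates is linked. Definition 4.1 also admits empty base cases, and backward definitions such as
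$$\mathsf{rseg}(x,y)\Leftarrow x=y,\qquad \mathsf{rseg}(x,y)\Leftarrow\exists u.\ \mathsf{rseg}(x,u)*u\mapsto y.$$
Predicates used only in antecedents may have rules of any shape.

**Theorem 4.2 (Finite Basis).** *From an established SID $\Phi$, a linked set $\Psi$ and a number $k$, one can compute an extension $\Phi^+$ of $\Phi$ by new predicates and a finite set $\Lambda$ of lemmas such that:*

1. *the lemmas of $\Lambda$ are provable by induction;*
2. *a $k$-entailment over $\Phi$ is SL-valid if and only if it follows from $\Lambda$ by fold/unfold.*

Fix $\Phi$, $\Psi$ and $k$ until the end of Section 5. Establishment limits how the parts of a derivation share locations.

**Claim 4.3 (Locality).** *Let $\mathcal D$ be a finite family of derivations with disjoint heaps, and $G$ a sub-fragment of one of them. Let $\ell\neq\mathit{null}$ be a value of $G$ that is not visible in $G$. Then:*

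*(a) $\ell$ is allocated in $G$;*

*(b) if $\ell$ is also a value of a node outside $G$, it is an argument of a root of $\mathcal D$.*

### 4.2 Segments: Composition and Splitting

Our auxiliary predicates describe fragments. They are an ordered version of the strong wands of Tatsuta, Nakazawa and Kimura [22] and the context predicates of [5]. Put $b=(m+1)(2r+1)$.

**Definition 4.4 (Segments).** For a predicate atom $\alpha$ and a list $\Gamma$ of at most $b$ predicate atoms, $\mathsf{seg}(\alpha;\Gamma)$ is an atom whose arguments are those of $\alpha$ and $\Gamma$. There is one new predicate symbol for each choice of predicate symbols in $\alpha$ and $\Gamma$, except that for empty $\Gamma$ the atom is $\alpha$ itself. The system $\Phi^+$ adds two kinds of rules to $\Phi$.

- The *trivial rules* are $\mathsf{seg}(P(\vec x);P(\vec z))\Leftarrow\vec x=\vec z$.
- Take a rule for $\alpha$ with calls $\delta_1,\dots,\delta_n$, and a division of $\Gamma$ into consecutive, possibly empty blocks $\Gamma_1,\dots,\Gamma_n$. Replacing each $\delta_i$ by $\mathsf{seg}(\delta_i;\Gamma_i)$ gives a rule for $\mathsf{seg}(\alpha;\Gamma)$.

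For a fragment $G$ with root $\alpha$ and at most $b$ holes $\Gamma$, write $\mathsf{seg}(G)$ for $\mathsf{seg}(\alpha;\Gamma)$. If $G$ is a fragment over a weak structure and its cells agree with the heap, folding shows that $\mathsf{seg}(G)$ holds on $\operatorname{dom}h_G$.

The *composition lemmas* are the entailments
$$\mathsf{seg}(\alpha;\beta_1,\dots,\beta_n)*\mathsf{seg}(\beta_1;\Gamma_1)*\dots*\mathsf{seg}(\beta_n;\Gamma_n)\ \vdash\ \mathsf{seg}(\alpha;\Gamma_1\cdots\Gamma_n),$$
where $1\le n\le b$ and $|\Gamma_1\cdots\Gamma_n|\le b$.

There are two kinds of *splitting lemmas*. In them, "some instance" abbreviates a disjunction over the rules of $\Phi$, with the variables of the rule existentially quantified.

- **(S0)** Suppose $\alpha$ holds on $\eta$ and $z\in\eta$. Then for some instance $\beta\Leftarrow\rho$, the formula $\mathsf{seg}(\alpha;\beta)*\rho$ holds on $\eta$, and $z$ is the address of a points-to atom of $\rho$.
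- **(S1)** Suppose $\mathsf{seg}(\alpha;\gamma)$ holds on $\eta$ and $z\in\eta$. Then for some instance $\beta\Leftarrow\rho*\delta$, where $\delta$ is any one of its calls, the formula $\mathsf{seg}(\alpha;\beta)*\rho*\mathsf{seg}(\delta;\gamma)$ holds on $\eta$, with $z$ in the part on which $\rho$ holds.

**Claim 4.5.** *The composition and splitting lemmas are provable by induction.*

### 4.3 Profiles

We next describe how a finite heap can contribute to a derivation of a consequent.

**Definition 4.6 (Covers).** A *piece* $(h,I)$ is a finite heap $h$ with a finite set $I$ of locations containing $\mathit{null}$, such that every field of $h$ lies in $\operatorname{dom}h\cup I$. The locations in $\operatorname{dom}h\setminus I$ are *private*.

A *scene* for the piece is a pair $(\mathcal D,U)$ satisfying these conditions:

- $\mathcal D$ is a finite family of derivations of predicates in $\Psi$, with disjoint heaps whose union contains $h$;
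- no cell outside $h$ has a private location in a field;
- $U$ is a set of at most $k$ private locations, containing every private location that is an argument of a root of $\mathcal D$.

A node of $\mathcal D$ is *inside* if it allocates a cell of $h$, or if it allocates nothing and its parent is inside. The *cover* of the scene is $(\mathcal C,U)$, where $\mathcal C$ consists of the maximal sub-fragments of inside nodes.

**Claim 4.7.** *A cover of $(h,I)$ has at most $(m+2)|I|+k$ fragments, with at most $(m+1)|I|$ holes in total. The covers of a given piece can be computed, up to renaming of locations outside $\operatorname{dom}h\cup I$.*

Consider the locations that belong to $U$ or are visible in a fragment of $\mathcal C$. Call them *inner* if they are private, and *outer* if they lie outside $\operatorname{dom}h\cup I$.

**Definition 4.8 (Realization).** Identify $I$ with a set of locations of a weak structure. Let $(\mathcal C,U)$ be a cover whose fragments have at most $b$ holes each. A heaplet $H$ *realizes* it if there is an injection $g$ of the inner locations into $H\setminus I$ such that, for every injection $g'$ of the outer locations into $L\setminus(H\cup I)$, the formula
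$$\mathop{\ast}_{G\in\mathcal C}\ \pi(\mathsf{seg}(G)),\qquad\text{where }\pi=\mathrm{id}_I\cup g\cup g',$$
holds on $H$. For empty $\mathcal C$ this formula is $\mathit{emp}$.

Realization is a first-order condition on $H$ and $I$. Its pattern of quantifiers over allocated and unallocated locations comes from the abstractions of [5, 16].

**Definition 4.9 (Profiles).** A *sample* is a fragment $F$ of $\Phi$ with at most one hole. Its *interface* $I_F$ consists of $\mathit{null}$ and its visible locations. It is *closed* if each of its values is allocated in $F$ or belongs to $I_F$.

Let $\vec x$ have one variable for each argument position of $\mathsf{seg}(F)$. The *profile* $\theta_F(\vec x,\eta)$ is the conjunction of the following conditions.

- **(P1)** The terms $\vec x,\mathit{nil}$ satisfy exactly the equalities that hold between the corresponding locations of $F$. This identifies $I_F$ with a subset of $L$.
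- **(P2)** Each location of $I_F$ allocated in $F$ belongs to $\eta$.
- **(P3)** If $F$ is closed and no other location of $I_F$ belongs to $\eta$, then $\eta$ realizes every cover of $(h_F,I_F)$.

The last condition is deliberately conditional. An argument of a segment may happen to point into its heaplet, and a fragment may have no completion to a derivation. We claim nothing about covers in these situations. Splitting and establishment will exclude them when the lemma is used.

We have $|I_F|\le 2r+1$, and realization depends only on the roots, holes and set $U$ of a cover. By Claim 4.7, profiles are computable, and there are finitely many of them up to renaming, reordering and repetition of conjuncts.

We compute a finite set $\mathcal R$ of samples as follows. Start with a trivial fragment for each predicate and each equality pattern of its arguments and $\mathit{null}$. Then consider all samples formed from one node by attaching a renamed member of $\mathcal R$ to each call, using fresh locations for the non-interface values of those members. Add such a sample if its profile is new for its segment predicate. Repeat until nothing is added.

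For each segment predicate $K$ with at most one hole, including the predicates of $\Phi$, let $\mathcal R_K$ contain the members $F$ of $\mathcal R$ for which $\mathsf{seg}(F)$ has predicate $K$. The *profile lemma* for $K$ is
$$K(\vec x)\text{ holds on }\eta\quad\Longrightarrow\quad\bigvee_{F\in\mathcal R_K}\theta_F(\vec x,\eta).$$

The basis $\Lambda$ consists of the composition, splitting and profile lemmas. By Claim 4.7 its size is at most doubly exponential in $|\Phi|+k$.

## 5 Fold/Unfold with the Basis: Soundness and Completeness

### 5.1 Cutting a Weak Structure

**Definition 5.1 (Outlines).** An *outline* in a weak structure is a finite forest with two kinds of vertices:

- nodes of $\Phi$ over $L$ whose cells agree with the heap, each having its set of addresses as its heaplet;
- *gaps*, which are ground atoms $\mathsf{seg}(\alpha;\Gamma)$ with $|\Gamma|\le1$, each with a heaplet on which it holds.

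A gap has head $\alpha$ and calls $\Gamma$, and the vertices fit together as in a fragment. Their heaplets must be pairwise disjoint. The union of these heaplets is the heaplet of the outline.

**Claim 5.2.** *Suppose a weak structure satisfies the splitting lemmas, $\alpha_1*\dots*\alpha_n$ holds on $H$, and $Z$ is a finite set of locations. There is an outline with roots $\alpha_1,\dots,\alpha_n$, no holes, heaplet $H$ and at most $n+2(m+1)|Z|$ vertices, in which no gap has a location of $Z$ in its heaplet.*

### 5.2 Transferring Derivations

Suppose each gap of an outline satisfies the profile of a sample for its predicate. Using (P1), rename each sample so that its interface agrees with the gap. Make its other values new: outside $L$, and different for different gaps. Replacing the gaps by these samples gives a forest $F$, which we call a *filling*.

By (P2), a location of $L$ allocated in $F$ belongs to the heaplet of the vertex it came from. Hence no location is allocated twice, and $F$ is a family of fragments with disjoint heaps. Write $h_F$ for their union.

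The next claim is the main step. It carries derivations from the finite filling back to the possibly infinite structure.

**Claim 5.3 (Transfer).** *In a weak structure satisfying the composition lemmas, let $F$ be a filling of an outline with heaplet $H$. Let $I\subseteq L$ be finite and contain $\mathit{null}$. Suppose that:*

*(i) every value of $F$ belongs to $I$ or is allocated in $F$;*

*(ii) every location in $I\cap H$ is allocated in $F$.*

*Then $H$ realizes every cover of $(h_F,I)$ whose fragments have at most $b$ holes each.*

The size of $I$ is unrestricted. This is why one basis serves entailments with any number of variables.

### 5.3 From Transfer to Completeness

We use the transfer claim twice. Applied to the body of one rule, it gives the induction step for the profile lemmas.

**Claim 5.4.** *The profile lemmas are provable by induction from the composition lemmas.*

Applied to a whole antecedent, it turns every counter-model that satisfies the basis into a standard one.

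**Theorem 5.5.** *If a $k$-entailment of size $n$ fails in a weak structure satisfying $\Lambda$, then it fails in a standard structure with $O(n)$ locations. The constant depends only on $\Phi$, $\Psi$ and $k$.*

This proves Theorem 4.2. Claims 4.5 and 5.4 give its first part. Every standard structure for $\Phi$ expands to one for $\Phi^+$, which then satisfies $\Lambda$, so consequences of $\Lambda$ are SL-valid. Conversely, by Theorem 5.5, an SL-valid $k$-entailment holds in every weak structure satisfying $\Lambda$.

**Conclusion 5.6.** *For fixed $\Phi$, $\Psi$ and $k$, every $k$-entailment that is not SL-valid has a counter-model of linear size. SL-validity of $k$-entailments is in $\Pi_2^p$, and is coNP-complete if $\Phi$ is determined.*

## 6 Rogue Models without the Basis

One might hope that a tool could at least decide whether lemmas are needed, wherever SL itself is decidable. The undecidability proof for WSL in [10] leaves this possible, since it uses universal quantifiers and predicates that allocate nothing.

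**Theorem 6.1.** *There are a determined PCE system and a computable sequence $e_0,e_1,\dots$ of quantifier-free entailments over it, all SL-valid, such that it is undecidable whether $e_n$ is valid in WSL. The same holds for validity in all weak structures.*

The cause is that establishment can fail at infinity. A predicate for a list with last cell $d$ allocates $d$ in every standard structure. On an infinite list it can hold for any $d$. A list of such lists can therefore store arbitrary pointers, which we use to encode a computation.

By the soundness and completeness theorems of [10], fold/unfold proves a theory-free, quantifier-free entailment over a theory-free SID exactly when it is valid in WSL. The provable $e_n$ form a recursively enumerable set, so by Theorem 6.1 the unprovable ones do not.

**Conclusion 6.2.** *Success of fold/unfold is undecidable for a fixed PCE system. No recursively enumerable class of finitely represented structures with decidable model checking contains a rogue counter-model for every failure over this system.*

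This applies in particular to the symbolic structures of [10, 11].

## 7 Related Work and Conclusion

Explaining a proof heuristic through a weaker logic goes back to work on natural proofs [15], and [10] brings this approach to separation logic. Lemma synthesis, whether guided by syntax [12, 21] or by counter-models [18], addresses the resulting gap. Enea, Sighireanu and Wu [12] generate composition and completion lemmas from the definitions alone. Their method handles data, but is not claimed to be complete.

Our samples generalize the idea of Berdine, Calcagno and O'Hearn [2] that a list segment can be replaced by short representative lists. Segment predicates, their composition, and the factoring of a predicate at a location appear in [22] and [7]. Those calculi, like that of [14], obtain completeness through cyclic proofs built for the given entailment.

The closest techniques are the types of Matheja, Pagel and Zuleger [16] and the profiles of Echenim, Iosif and Peltier [5], whose term we borrow. Both describe a finite heap by the forests of partial derivations it admits, and Definitions 4.6 and 4.8 adapt this idea. Their abstractions depend on the variables of the entailment, and are shown correct for finite heaps and least fixpoints. Our contribution is to make the abstraction independent of the entailment, and to show that finitely many inductively provable lemmas enforce it in all weak structures. Cutting a tree into linearly many one-hole contexts is a standard device.

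Polynomial-time entailment is known for lists [3] and for deterministic subclasses of PCE [9]. Conclusion 5.6 gives weaker bounds, but for every fixed PCE system. The use of dangling pointers in Theorem 6.1 follows the idea of [6], which proves undecidability of SL without establishment. Our observation is that WSL brings such pointers back into established systems.

For PCE definitions, then, induction can be confined to a finite library proved together with the predicates. We leave open whether a single basis can serve all $k$, and whether the theorem extends to classical conjunction in antecedents or to decidable combinations with data. We have not implemented the construction, and finding small bases for common predicates is a natural next step.

## A Proofs

***Proof of Claim 4.3.*** Replace $\ell$ by a fresh location $\ell'$ in the nodes of $G$ and nowhere else. The renaming is injective and fixes $\mathit{null}$, so each node remains a node. The root and holes of $G$ do not mention $\ell$, and no location becomes allocated twice. We thus obtain a family of derivations with disjoint heaps and the same roots.

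The location $\ell'$ is not an argument of a root. By establishment it is allocated, necessarily in $G$. This proves (a). After the renaming, $\ell$ is therefore allocated nowhere. If it is still a value of a node, establishment makes it an argument of a root. This proves (b). ∎

***Proof of Claim 4.5.*** *Composition.* We induct on the segment predicates with at least one hole. The hypothesis for $\mathsf{seg}(\alpha;\beta_1,\dots,\beta_n)$ on $\eta$ is the following. For all lists $\Gamma_i$ of total length at most $b$, if the atoms $\mathsf{seg}(\beta_i;\Gamma_i)$ hold on heaplets disjoint from each other and from $\eta$, then $\mathsf{seg}(\alpha;\Gamma_1\cdots\Gamma_n)$ holds on the union of these heaplets and $\eta$. There are finitely many choices of predicate symbols, so this is a first-order formula.

For a trivial rule, $n=1$, $\alpha=\beta_1$ and $\eta=\emptyset$, so there is nothing to prove. Any other rule divides the $\beta_i$ into blocks, one for each call. For a call $\delta$ with a nonempty block $\beta_i,\dots,\beta_j$, the hypothesis gives $\mathsf{seg}(\delta;\Gamma_i\cdots\Gamma_j)$ on the corresponding union. Keep the calls with empty blocks. One fold gives the conclusion.

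*Splitting.* We induct on the segment predicates with at most one hole. The hypotheses are (S0) and (S1), quantified over $z$. A trivial rule has an empty heaplet, so it satisfies (S1) vacuously.

Any other rule comes from an instance of a rule of $\Phi$ with head $\alpha$. This instance itself is the required one in (S0) if $z$ is one of its addresses. It is the required one in (S1) if $z$ is outside the heaplet of the call carrying the hole. In these cases take $\beta=\alpha$, using $\mathsf{seg}(\alpha;\alpha)$ on the empty heaplet.

Otherwise $z$ lies in the heaplet of a call $\delta'$, which in (S1) is the call carrying the hole. The hypothesis splits that heaplet, with first factor $\mathsf{seg}(\delta';\beta)$. Fold this factor with the rest of the rule into $\mathsf{seg}(\alpha;\beta)$, and keep the other factors. ∎

***Proof of Claim 4.7.*** *The bounds.* Call an edge of $\mathcal D$ *crossing* if exactly one of its ends is inside. A node that allocates nothing is a leaf and is on the same side as its parent, so both ends of a crossing edge allocate. By Definition 4.1(2), the address $\ell$ of one end is a field of the other.

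If $\ell$ is the outside address, it is a field of $h$ outside $\operatorname{dom}h$, so $\ell\in I$. If it is the inside address, it is not private, so again $\ell\in I$. Each location is the address of at most one node, and a node has at most $m+1$ edges. Hence there are at most $(m+1)|I|$ crossing edges.

Each hole of the cover is a crossing edge. A fragment of the cover that meets no crossing edge is a whole derivation. By Definition 4.1(3) it allocates an argument of its root, which lies in $I\cup U$. There are at most $|I|+k$ such fragments. Both bounds follow.

*Computability.* A cover has at most $(m+1)|\operatorname{dom}h|$ nodes, so there are finitely many candidates $(\mathcal C,U)$ up to renaming. It suffices to give a computable bound on the size of a smallest scene with a given cover.

Let $V$ consist of $I$ and the values of $\mathcal C$. In a smallest scene every derivation has an inside node, so there are at most $|\mathcal C|$ derivations. Label each allocating node that is not inside with:

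- its head, up to bijective renaming of locations outside $V$;
- the argument positions of its head whose values are allocated in its subtree;
- the set of inside nodes in its subtree.

The number of labels has a computable bound. Suppose a node $u$ and a proper descendant $u'$ have the same label. Rename the subtree of $u'$, fixing $V$, sending the arguments of its head to those of $u$, and sending all other values to fresh locations. Put the result in place of the subtree of $u$.

Every location allocated by the new subtree is fresh or was allocated by the old one, so heaps remain disjoint. The roots and inside nodes are unchanged, and so are the edges between inside nodes. Private locations belong to $V$, so no outside cell acquires one as a field. We have a smaller scene with the same cover, a contradiction. Labels therefore do not repeat along a path, which bounds the height and hence the size of the scene. ∎

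***Proof of Claim 5.2.*** Start with one gap for each $\alpha_i$, and treat the elements $z\in Z$ in turn. If $z$ lies in a gap with a hole, apply (S1). This replaces the gap by a gap, a node, and one gap for each call of that node. Afterwards $z$ is allocated by the node or lies in a gap without a hole. If $z$ lies in a gap without a hole, apply (S0), after which a node allocates $z$.

Each application adds at most $m+1$ vertices. Nodes are never removed, so the elements already treated stay outside all gaps. ∎

***Proof of Claim 5.3.*** Divide the outline into *parts* $j$: its gaps, and the individual cells of its nodes. For a gap, let $h_j$ and $I_j$ be the heap and interface of its renamed sample, and $H_j$ its heaplet. For a cell, let $h_j$ be that cell, let $I_j$ consist of $\mathit{null}$, its address and its fields, and let $H_j$ be the singleton of its address. The $h_j$ partition $h_F$, and the $H_j$ partition $H$.

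Let $J$ consist of $I$ and the values of $F$ that lie in $L$. Every $I_j$ is contained in $J$, since the head and hole of a gap remain atoms of $F$.

*Step 1: the parts meet $J$ as their samples do.* We show
$$J\cap H_j=J\cap\operatorname{dom}h_j\subseteq I_j\qquad\text{and}\qquad J\subseteq I\cup H.\tag{1}$$
The only locations of $L$ in $h_j$ belong to $I_j$. Hence $J\cap\operatorname{dom}h_j\subseteq I_j\cap H_j$, by (P2) for a gap and trivially for a cell.

Conversely, let $d\in J\cap H_j$. Then $d$ is allocated in $F$, by (ii) if $d\in I$ and by (i) otherwise. So $d\in\operatorname{dom}h_i$ for some $i$. This gives $d\in H_i$, and disjointness gives $i=j$. Finally, each element of $J\setminus I$ is allocated in $F$ by (i), and so belongs to $H$.

*Step 2: each $H_j$ realizes every cover of $(h_j,I_j)$.* Consider a gap. The non-interface values of its sample lie outside $L$, so by (i) they are allocated in $F$. They occur in no other part, so the sample is closed. By (1), the hypothesis of (P3) holds, and (P3) gives the assertion. By Claim 4.7, these covers have at most $b$ holes.

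Now consider a cell. It has no private locations, and a cover consists of one fragment $G$ with at most $m\le b$ holes. By Claim 4.3(a), each value of $G$ is null, the address, or visible. Thus any map $\pi$ as in Definition 4.8 is defined and injective on all values of $G$, and it fixes the cell. Its image is a fragment over $L$ that agrees with the heap. Folding gives $\pi(\mathsf{seg}(G))$ on $H_j$.

*Step 3: cutting a cover.* Let $(\mathcal C,U)$ be the cover of a scene $(\mathcal D,U)$ for $(h_F,I)$, with at most $b$ holes in each fragment. Let $U_j$ consist of the elements of $U$ private to $(h_j,I_j)$.

The private locations of part $j$ are also private to $(h_F,I)$, and they occur in no other part. Hence $(\mathcal D,U_j)$ is a scene for $(h_j,I_j)$. Let $(\mathcal C_j,U_j)$ be its cover. The fragments of all the $\mathcal C_j$ are obtained by cutting the fragments of $\mathcal C$ at the edges between different parts.

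By Step 2, choose an injection $g_j$ witnessing that $H_j$ realizes $(\mathcal C_j,U_j)$. By (1), its range lies in $H_j\setminus J$. Therefore
$$\pi_0=\mathrm{id}_J\cup\bigcup_j g_j$$
is injective, and its range lies in $I\cup H$.

*Step 4: the inner locations.* We show that $\pi_0$ is defined on each $\ell\in\operatorname{dom}h_F\cup I$ that belongs to $U$ or is visible in a fragment of some $\mathcal C_i$.

This is clear if $\ell\in J$. Otherwise $\ell$ is private to some part $j$, and is allocated in a fragment $G\in\mathcal C_j$. If $\ell$ is visible in $G$ or belongs to $U$, then $g_j(\ell)$ is defined. In the remaining case, $\ell$ is not visible in $G$ but is visible in another fragment, so it is a value of a node outside $G$. By Claim 4.3(b), it is an argument of a root of $\mathcal D$. It then belongs to $U$, so this case does not arise.

The roots and holes of $\mathcal C$ are among those of the $\mathcal C_j$. So $\pi_0$ restricts to an injection $g$ of the inner locations of $(\mathcal C,U)$, and by (1) its range lies in $H\setminus I$. We show that $g$ witnesses realization.

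*Step 5: the outer locations.* Let $g'$ inject the outer locations of $(\mathcal C,U)$ into $L\setminus(H\cup I)$. Then $\pi=\pi_0\cup g'$ is injective.

Suppose a location outside $\operatorname{dom}h_F\cup I$ is visible in a fragment of some $\mathcal C_j$. It is a value of a fragment of $\mathcal C$ and is not allocated there. By Claim 4.3(a) it is visible there, so $g'$ is defined on it. Together with Step 4, this shows that $\pi$ is defined on all locations visible in any $\mathcal C_j$.

Moreover, $\pi$ sends each outer location $\ell$ of $(\mathcal C_j,U_j)$ outside $H_j\cup I_j$:

- if $\ell\in J\setminus I_j$, then $\pi(\ell)=\ell\notin H_j$ by (1);
- if $\ell$ is private to a part $i\neq j$, then $\pi(\ell)\in H_i\setminus J$;
- otherwise $\pi(\ell)\notin H\cup I$, and $H_j\cup I_j\subseteq H\cup I$ by (1).

By the choice of $g_j$, the formula $\mathop{\ast}_{G\in\mathcal C_j}\pi(\mathsf{seg}(G))$ holds on $H_j$.

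*Step 6: composition.* Fix $G\in\mathcal C$, and process the fragments into which it was cut from the leaves upward. For each such fragment $G'$, we obtain the image under $\pi$ of the segment atom of the subtree of $G$ starting at $G'$, on the union of the corresponding heaplets.

If $G'$ has no holes, Step 5 gives this atom. Otherwise $G'$ has at most $b$ holes. Each is the root of a subtree already processed, or is a hole of $G$, for which we use a trivial rule. These subtrees and trivial fragments have at most $b$ holes in total, since all of them are holes of $G$. A composition lemma therefore applies.

At the top we obtain $\pi(\mathsf{seg}(G))$. The resulting heaplets for $G\in\mathcal C$ partition $H$, as required. ∎

***Proof of Claim 5.4.*** We induct on the segment predicates with at most one hole, taking the conclusions of the profile lemmas as hypotheses. For a trivial rule the heaplet is empty. The profile of the corresponding trivial fragment holds, because its only cover is empty.

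Consider an instance of any other rule in a weak structure satisfying the composition lemmas. It gives an outline consisting of one node and a gap for each call. By hypothesis, each gap satisfies the profile of a member of $\mathcal R$. The resulting filling $F$ is a sample with the same root and hole as the head of the rule.

The head satisfies (P1) for $F$. It satisfies (P2), since locations of $L$ allocated in a filling lie in the heaplet of the outline. The hypotheses of (P3) are exactly conditions (i) and (ii) of Claim 5.3 for $I=I_F$. Every cover of $(h_F,I_F)$ has at most $b$ holes by Claim 4.7, so Claim 5.3 gives (P3).

Thus $\theta_F$ holds. Up to renaming, $F$ is one of the samples considered in the construction of $\mathcal R$. Hence some member of $\mathcal R$ for the same predicate has the same profile. ∎

***Proof of Theorem 5.5.*** Suppose $\varphi$ holds and $\psi$ fails on a heaplet $H$ of a weak structure $M$ satisfying $\Lambda$. Choose witnesses for the quantified variables of $\varphi$. Let $Z$ consist of $\mathit{null}$, these witnesses, and the values of the free variables of the entailment.

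Apply Claim 5.2 to the predicate atoms of $\varphi$ and to $Z$. By the profile lemmas, the outline has a filling $F$ by members of $\mathcal R$. This is a family of derivations whose root arguments lie in $Z$. It has $O(n)$ nodes, since $\mathcal R$ is fixed and finite.

Both conditions of Claim 5.3 hold for $I=Z$. Condition (i) is establishment. Condition (ii) holds because every location in $Z\cap H$ is allocated by a node of the outline.

Let $N$ be a standard structure with locations $Z\cup\operatorname{dom}h_F$ and a heap extending $h_F$. It has $O(n)$ locations. Under the same assignment, $F$ shows that $\varphi$ holds on $\operatorname{dom}h_F$ in $N$.

Suppose a disjunct $\exists\vec u.\,\psi'$ of $\psi$ also holds there. Choose witnesses for $\vec u$, and let $U$ contain those outside $Z$. Choose derivations $\mathcal D$ for the predicate atoms of $\psi'$, with heaps partitioning $h_F$. Then $(\mathcal D,U)$ is a scene for $(h_F,Z)$. Its cover consists of the derivations with nonempty heaps. It has no holes and no outer locations, and its inner locations are the elements of $U$.

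By Claim 5.3 there is an injection $g:U\to H\setminus Z$ such that, under $\pi=\mathrm{id}_Z\cup g$, the separating conjunction of the roots of these derivations holds on $H$ in $M$. The map $\pi$ is injective, so it preserves the pure atoms of $\psi'$.

Each remaining derivation is a single node with only pure atoms. By establishment its values lie in $Z\cup U$. Its image under $\pi$ is again a node, so one fold gives the image of its root on the empty heaplet.

Hence $\psi'$ holds on $H$ in $M$, with the images of the chosen witnesses as values for $\vec u$. This is a contradiction, so $N$ is a counter-model. ∎

***Proof of Conclusion 5.6.*** A standard counter-model expands to a model of $\Lambda$, so Theorem 5.5 gives one of linear size. Its proof also gives derivations of linear size for the antecedent.

Derivations of predicates in $\Psi$ have at most $m+1$ nodes per cell, or a single node if their heap is empty. Satisfaction of the consequent in a given finite structure is therefore in NP. To show invalidity, guess a small structure, an assignment and derivations of the antecedent, and check that the consequent has no derivations. Thus invalidity is in $\Sigma_2^p$.

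If $\Phi$ is determined, the least fixpoint has polynomially many ground atoms, each with at most one heaplet. Iteration computes it in polynomial time. Trying all values of the at most $k$ quantified variables then evaluates the consequent in polynomial time, so validity is in coNP.

For hardness, take a propositional formula in disjunctive normal form. Replace its literals by $x_i=\mathit{nil}$ or $x_i\neq\mathit{nil}$, and its conjunctions by $*$. It is a tautology exactly when $\mathit{emp}$ entails the result. ∎

***Proof of Theorem 6.1.*** There is a fixed deterministic two-counter machine for which it is undecidable whether it halts from counters $(n,0)$ [17]. Let $q_0$ be its initial state. A halting state has no moves. Every other state has either one increment, or a decrement and a zero test on the same counter.

*The system.* We represent counter values by cells of a list whose first cell is $z$. Let $\vec c=(c_1,c_2)$. For each move from $q$ to $q'$ on counter $i$, define:

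| Move | $\mathit{guard}$ | $\vec c\,'$ | $\mathit{fault}$ |
|---|---|---|---|
| increment | $\mathit{emp}$ | $\vec c$ with $d$ for $c_i$ | $c_i=p*d\neq p'$ |
| decrement | $c_i\neq z$ | $\vec c$ with $d$ for $c_i$ | $c_i=p'*d\neq p$ |
| zero test | $c_i=z$ | $\vec c$ | $p\neq p$ |

Put $\sigma=x\mapsto\mathsf s(y,u,d)*\mathsf{last}(u,d)*\mathit{guard}$. Below, a bar separates rules, variables absent from the head are existentially quantified, and rules containing $\sigma$ occur once for each move from $q$.
$$\begin{aligned}
\mathsf{list}(x)&\Leftarrow x\mapsto\mathsf{end}\ \mid\ x\mapsto\mathsf r(y)*\mathsf{list}(y)\\
\mathsf{list}'(x)&\Leftarrow x\mapsto\mathsf{end}\ \mid\ x\mapsto\mathsf r(y)*\mathsf{list}'(y)\\
\mathsf{last}(x,d)&\Leftarrow x\mapsto\mathsf{end}*x=d\ \mid\ x\mapsto\mathsf r(y)*\mathsf{last}(y,d)\\
\mathsf{adj}(x,p,p')&\Leftarrow x=p*x\mapsto\mathsf r(p')*\mathsf{list}(p')\ \mid\ x\mapsto\mathsf r(y)*\mathsf{adj}(y,p,p')\\
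\mathsf{run}_q(x,z,\vec c)&\Leftarrow x\mapsto\mathsf{end}\ \mid\ \sigma*\mathsf{run}_{q'}(y,z,\vec c\,')\\
\mathsf{bad}_q(x,z,\vec c,p,p')&\Leftarrow x\mapsto\mathsf{end}\ \mid\ \sigma*\mathsf{bad}_{q'}(y,z,\vec c\,',p,p')\ \mid\ \sigma*\mathit{fault}*\mathsf{run}_{q'}(y,z,\vec c\,')\\
\mathsf{err}(x,c)&\Leftarrow x\mapsto\mathsf{top}(z,t)*\mathsf{list}'(z)*\mathsf{run}_{q_0}(t,z,c,z)\\
\mathsf{err}(x,c)&\Leftarrow x\mapsto\mathsf{top}(z,t)*\mathsf{adj}(z,p,p')*\mathsf{bad}_{q_0}(t,z,c,z,p,p')
\end{aligned}$$

Each rule allocates its first parameter, and each call starts at a field of that cell. A quantified variable either starts a call, is the $d$ allocated by $\mathsf{last}$, or is one of the $p,p'$ allocated by $\mathsf{adj}$. So the system is PCE.

Let $D(\ell)$ be the set of locations reachable from $\ell$ without following the third field of an $\mathsf s$ record. Call an interpretation *tidy* if each atom can hold only on the set $D(\ell)$ of its first argument $\ell$. Applying the rules preserves tidiness. Least fixpoints are therefore tidy, and the system is determined.

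Let $e_n$ be
$$x\mapsto\mathsf{top}(r_0,t_0)*\mathop{\ast}_{j<n}r_j\mapsto\mathsf r(r_{j+1})*\mathsf{list}(r_n)*\mathsf{run}_{q_0}(t_0,r_0,r_n,r_0)\ \vdash\ \mathsf{err}(x,r_n).$$
In standard structures $\mathsf{list}$ and $\mathsf{list}'$ coincide, so the first rule for $\mathsf{err}$ makes $e_n$ SL-valid. We show that $e_n$ holds in all weak structures if the machine halts from $(n,0)$, and fails in a WSL structure otherwise.

*The machine halts after $s$ steps.* Assume the antecedent in a weak structure, and unfold $\mathsf{list}(r_n)$ up to $s+1$ times. If an $\mathsf{end}$ cell appears, fold $\mathsf{list}'(r_0)$ and then $\mathsf{err}$.

Otherwise we have distinct cells $r_j\mapsto\mathsf r(r_{j+1})$ for $j\le n+s$, followed by $\mathsf{list}(r_{n+s+1})$. For each such $j$, folding gives $\mathsf{adj}(r_0,r_j,r_{j+1})$ on the heaplet of this whole list.

Now unfold $\mathsf{run}$ repeatedly. Suppose the current call has state $q$ and counters $r_{a_1},r_{a_2}$, where $(q,a_1,a_2)$ is the configuration of the machine at that step. This is true initially. If the unfolding uses a move on counter $i$, the guard makes it the move of the machine. The correspondence then persists, unless an increment has $d\neq r_{a_i+1}$ or a decrement has $d\neq r_{a_i-1}$. In these two cases $\mathit{fault}$ holds, with $(p,p')=(r_{a_i},r_{a_i+1})$ and $(p,p')=(r_{a_i-1},r_{a_i})$ respectively.

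A halting state has only the $\mathsf{end}$ rule. Hence within $s+1$ unfoldings we meet a fault or an $\mathsf{end}$ cell. In the latter case take $(p,p')=(r_0,r_1)$. Fold $\mathsf{bad}$ from that point back to $t_0$, and apply the second rule for $\mathsf{err}$.

*The machine does not halt.* Take $\mathit{null}$ and distinct locations $x,r_j,t_i,u_{i,j}$ for $i,j\ge0$, with
$$x\mapsto\mathsf{top}(r_0,t_0),\quad r_j\mapsto\mathsf r(r_{j+1}),\quad u_{i,j}\mapsto\mathsf r(u_{i,j+1}),\quad t_i\mapsto\mathsf s(t_{i+1},u_{i,0},d_i).$$
Here $d_i=r_a$, where $a$ is the value, after step $i$, of the counter used in that step. All sets of non-null locations are heaplets.

Interpret $\mathsf{list}$, $\mathsf{last}$ and the $\mathsf{run}_q$ by the greatest fixpoint among tidy interpretations. Their rules mention no other predicates. Interpret the remaining predicates by the least fixpoint relative to these. The result is a tidy fixpoint of the whole system, and hence a WSL structure.

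The atoms $\mathsf{list}(r_j)$, the atoms $\mathsf{last}(u_{i,j},d_i)$, and the $\mathsf{run}$ atoms describing the computation each follow by one rule from others among them. They therefore belong to the greatest fixpoint, and the antecedent holds.

There is no $\mathsf{end}$ cell, so $\mathsf{list}'$ is empty. The atom $\mathsf{adj}(r_0,p,p')$ holds only for pairs $(r_j,r_{j+1})$. A finite justification of $\mathsf{bad}_{q_0}(t_0,r_0,r_n,r_0,p,p')$ must follow the computation, since the guards determine the moves and the heap determines each $d$. It must end with a fault. But no step of the computation has a fault for a pair $(r_j,r_{j+1})$. Neither rule for $\mathsf{err}(x,r_n)$ applies, and $e_n$ fails. ∎
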